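# Asynchronous Rendezvous Is Doubly Exponential in the Initial Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two agents with distinct labels must meet in an unknown anonymous graph while an adversary controls their speeds. This is known to be possible at cost polynomial in the size of the graph. We determine the cost in terms of the initial distance $D$. Let $\Delta\ge3$ bound the degrees, and let $k=\Delta(\Delta-1)^{D-1}$. Synchronous agents with labels of length at most $\ell$ can meet in time polynomial in $k$ and $\ell$. We prove that the optimal deterministic asynchronous cost is $2^{\Theta(k)}$ for each fixed $\ell\ge2$, and $\ell^{\Theta(k)}$ for even $D$ and any given $\ell\ge k^2$. Thus asynchrony has an exponential price. In $n$-node trees of maximum degree 3, agents starting at distance $\log\log n+O(1)$ can be forced to make $\Omega(n)$ moves.

As applications, we show that the cost remains doubly exponential in large expanders, even for agents that know the graph and their positions, and in all non-amenable Cayley graphs. It is polynomial in all Cayley graphs of polynomial growth, and in the $d$-dimensional grid its exponent is $\Theta(d^2)$.

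**keywords:** asynchronous mobile agents, rendezvous, deterministic algorithm, lower bound, infinite graph, Cayley graph

## 1 Introduction

**The background.** In the rendezvous problem, two mobile agents placed at different nodes of a network have to find each other. Dieudonné, Pelc and Villain [14] showed that asynchronous agents can do so at cost polynomial in the size of the network and in the length of the smaller label. This says little when the network is huge and the agents start close together, and it says nothing when the network is infinite.

One would like the cost to depend only on the neighborhood of the agents. Czyzowicz, Labourel and Pelc [10] asked whether it can be polynomial in the initial distance and in the labels. Taken literally this is impossible, since finding even a motionless agent may require visiting every node at that distance. The substantial question is whether rendezvous is much harder than this search. For synchronous agents it is not: the two tasks are polynomially related [5]. We settle the question for asynchronous agents.

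**Our results.** Let $D$ be the initial distance, let $\Delta\ge3$ bound the degrees, and let $\ell$ bound the binary lengths of the labels. Throughout,
$$k=\Delta(\Delta-1)^{D-1}$$
is the number of nodes at distance $D$ from a node of the $\Delta$-regular tree.

Our main result is that asynchronous rendezvous is exponentially harder than search. In the infinite $\Delta$-regular tree, every deterministic algorithm has cost

- at least $2^{k/7-1}$, already for the labels $1,2,3$ (Theorem 3.1);
- at least $(\ell/4)^{k/2}$, if $D$ is even and $\ell\ge k^2$ (Theorem 3.3).

The synchronous time in this tree is $O(k\ell)$ [6]. The bound $2^{\Omega(k)}$ also holds for agents that know $D$, once there are $k$ possible labels (Theorem 3.2).

We match both bounds, up to a constant factor in the exponent, in all graphs (Theorem 4.1). Given $\ell$, our algorithm has cost
$$\min\{(2\ell)^{O(k)},\ (n\ell)^{O(1)}\},$$
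where $n\le\infty$ is the number of nodes. It does not know $n$, $\Delta$ or $D$. If $\ell$ is also unknown, the first exponent is multiplied by $(\log\log4\ell)^2$. For bounded degrees and bounded labels, the optimal cost is therefore $\min\{n,2^k\}^{\Theta(1)}$.

Section 5 applies the same methods to expanders, Cayley graphs and grids. In particular, the cost in the square grid is $\Omega(D^3/\log^2D)$.

**The model.** We use the model of [11, 14], and allow infinite graphs. Graphs are simple and connected, with finite degrees. Nodes are anonymous and cannot be marked. The edges at a node of degree $d$ have port numbers $0,\dots,d-1$. An agent sees the degree of its current node and its port of entry. It has unbounded memory and knows its own label, a positive integer. The two labels are different, and so are the starting nodes.

The algorithm, the label and the starting node determine the agent's *route*, which is its sequence of edge traversals. If the route is finite, the agent stays at its last node forever. The adversary moves each agent continuously along its route. It may pause an agent or move it back and forth within the current edge, but must complete each traversal in finite time. Meetings may occur at nodes or inside edges. The *cost* is the total number of traversals begun by the time of the meeting. Logarithms written $\log$ are binary.

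**Related work.** The asynchronous model is due to De Marco et al. [11]. Feasibility in all countable graphs was proved in [10]. Polynomial cost was obtained for finite graphs in [14], and for the infinite square grid by Bouchard et al. [7]. Agents that know their coordinates in the $d$-dimensional grid can meet at cost $O(D^d\operatorname{polylog}D)$ [2]. The line was studied in [3, 11, 23]. Dieudonné and Pelc [13] separated the two timing models polynomially, in a setting with synchronous cost $O(D\ell)$ and asynchronous cost $\Omega(D^2+D\ell)$.

Synchronous rendezvous in infinite graphs was studied by Bhagat and Pelc [5, 6] and by Pattanayak and Pelc [20]. The algorithm of [5] has time polynomial in $k$ and $\ell$. Nearly tight synchronous bounds in terms of $n$ are given in [19].

Several of our tools have earlier sources. Bampas et al. [1] characterized the pairs of routes that force a meeting. Lemmas 2.1 and 2.2 are simple necessary conditions of this kind, proved with the lattice paths familiar from the clairvoyant scheduling problem [9]. Lemma 3.4 combines the proof of Hansel's covering lemma [16] with min-wise sampling [8]. The algorithm uses the tunnels of [10], the pushing technique of [7, 14] and the label encoding of [12]. The node splitting in Lemma 4.1 is known from distributed edge coloring [4].

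## 2 Preliminaries

Our lower bounds rest on the following fact: a meeting can be forced only if the two agents, at some points of their routes, have traversed exactly the same edges.

**Lemma 2.1.** *Suppose that routes $e_1,e_2,\dots$ and $f_1,f_2,\dots$, each longer than $T$, guarantee a meeting at cost at most $T$. Then $\{e_1,\dots,e_s\}=\{f_1,\dots,f_t\}$, as sets of undirected edges, for some $1\le s,t\le T$.*

**Proof.** We may assume $e_1\ne f_1$. Call $(s,t)$ *free* if $e_s\ne f_t$. Call it *reachable* if it ends a sequence of free pairs that starts at $(1,1)$ and increases one coordinate by 1 at each step.

If $(s,t)$ is reachable, the adversary can bring the agents to the midpoints of $e_s$ and $f_t$ without a meeting. It first moves them to the midpoints of $e_1$ and $f_1$. It then moves one agent at a time to its next midpoint, while the other waits inside a different edge. Hence $s+t\le T$.

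Let $s^*$ be the largest first coordinate of a reachable pair, and $t^*$ the largest second coordinate. For $s\le s^*$, take the largest $t$ such that $(s,t)$ is reachable. Then $(s,t+1)$ is not free, so $e_s=f_{t+1}$. Also $e_{s^*+1}=f_t$ for any reachable $(s^*,t)$. Thus
$$\{e_1,\dots,e_{s^*+1}\}\subseteq\{f_1,\dots,f_{t^*+1}\}.$$
The opposite inclusion follows by symmetry. ∎

For agents that stop we need a variant.

**Lemma 2.2.** *Suppose that nonempty routes $e_1,\dots,e_p$ and $f_1,\dots,f_q$ end at different nodes and guarantee a meeting. Then (i) they have nonempty prefixes with the same edge set, or (ii) they have nonempty suffixes with the same edge set, or (iii) the edge set of one route contains that of the other.*

**Proof.** Assume $e_1\ne f_1$ and $e_p\ne f_q$. The pair $(p,q)$ is not reachable, since otherwise both agents could finish without meeting. If no reachable pair has $s=p$ or $t=q$, the preceding argument gives (i). If some reachable pair has $s=p$ and none has $t=q$, it shows that every $e_s$ is some $f_{t+1}$, which gives (iii). The symmetric case is the same.

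In the remaining case, free paths lead from $(1,1)$ to both sides $s=p$ and $t=q$. A free monotone path from the side $s=1$ or $t=1$ to $(p,q)$ would intersect one of them and make $(p,q)$ reachable. So there is no such path. The first case then applies to the reversed routes and gives (ii). ∎

The $r$th *territory* of a route is the set of its first $r$ distinct edges. A *chain* is a sequence of edge sets $A_1\subset\dots\subset A_T$ with $|A_r|=r$. In an infinite graph, the territories of a route form a chain, which we extend arbitrarily if the route has fewer than $T$ distinct edges.

Let $\Gamma$ be an infinite group with a finite symmetric set of generators, none equal to 1. Its *Cayley graph* has the edges $\{x,x\sigma\}$, where the port at $x$ is the index of the generator $\sigma$. Write $|g|$ for the distance from 1 to $g$. Left multiplication preserves ports, so the route of a label from $g$ is its route from 1, multiplied by $g$.

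Let $T$ bound the cost of an algorithm for initial distances at most $D$ and for the labels under consideration. Call a label *long* if its route is longer than $T$. If the algorithm is correct at all distances, then **at most one label is not long**, because two such labels would never meet from distance $2T+1$. Let $(A_r)$ and $(B_r)$ be the chains of two long labels started at 1. Lemma 2.1 gives:
$$\text{for every } g \text{ with } 1\le|g|\le D \text{ there is } r\le T \text{ with } A_r=gB_r.\tag{1}$$

For $h\in\Gamma$ of infinite order and a finite edge set $A$, let $\nu_h(A)$ be the number of $\langle h\rangle$-orbits that meet $A$. Each orbit is a copy of $\mathbb Z$ on which $h$ adds 1. Looking at the first and last elements of $A$ in each orbit, we get
$$|A\,\triangle\,hA|\ge2\nu_h(A).\tag{2}$$

The algorithm uses the following standard observation. A *trajectory* is a finite sequence of consecutive traversals. Its length is $|P|$ and its reverse is $\overline P$. We parametrize $P$ by $[0,|P|]$, and say that an agent *moves along* $P$ if its position is described by a continuous function into this interval.

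**Lemma 2.3.** *(a) If both agents move along $P$ during a time interval, and their order on $P$ is reversed between its ends (equality allowed), then they meet. In particular, they meet if one follows all of $P$ while the other moves along $P$.*

*(b) Suppose that agent $b$ has reached the beginning of a part $P_1\cdots P_j$ of its route. Suppose that agent $a$ then follows $P_1,\dots,P_j$ in this order, with arbitrary moves in between. When $a$ finishes $P_j$, either the agents have met or $b$ has finished $P_j$.*

**Proof.** Part (a) is the intermediate value theorem. Part (b) follows from (a) by induction on $j$. ∎

## 3 The lower bounds

By (1), an agent needs a suitable territory for each of the $k$ possible positions of the other agent, and these territories are nested. We show that in a tree, territories of similar size can serve only two positions. The size must therefore grow geometrically with the number of positions served.

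Let $\Gamma=\langle\sigma_0,\dots,\sigma_{\Delta-1}\mid\sigma_i^2=1\rangle$. Its Cayley graph is the $\Delta$-regular tree $\mathbb T$. The subgroup $F$ of elements of even length preserves the bipartition of $\mathbb T$, so it acts freely on both nodes and edges. We use three standard facts [22]:

- The group $F$ is free.
- Two elements of $F$ either are powers of a common element or freely generate a free group of rank two.
- Every $z\in F\setminus\{1\}$ translates a line of $\mathbb T$, its *axis*, by a positive distance.

### 3.1 Dependence on the distance

**Lemma 3.1.** *If $g,h\in F$ do not commute, then $\nu_g(A)+\nu_h(A)>|A|$ for every finite nonempty edge set $A$.*

**Proof.** Form a bipartite multigraph whose vertices are the $\langle g\rangle$-orbits and the $\langle h\rangle$-orbits meeting $A$. Each element of $A$ joins its two orbits. A cycle would give a product $h^{j_m}g^{i_m}\cdots h^{j_1}g^{i_1}$, with all exponents nonzero, that fixes an edge of $\mathbb T$. This is impossible, since $g,h$ are free generators and $F$ acts freely. So the multigraph is a forest, and has more vertices than edges. ∎

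**Lemma 3.2.** *Let $A,B$ be finite nonempty edge sets. At most two elements $g$ of length $D$ satisfy $|A\,\triangle\,gB|\le|A|/2$.*

**Proof.** Suppose that $g_0,g_1,g_2$ are three such elements. For $i=1,2$ put $h_i=g_ig_0^{-1}\in F\setminus\{1\}$. Then
$$|A\,\triangle\,h_iA|\le|A\,\triangle\,g_iB|+|h_ig_0B\,\triangle\,h_iA|\le|A|.$$
By (2), $\nu_{h_i}(A)\le|A|/2$. By Lemma 3.1, $h_1$ and $h_2$ commute, so they are powers of some $z\in F\setminus\{1\}$. Hence $|z^jg_0|=D$ for three integers $j$.

Now $|z^jg_0|$ is the distance between the nodes $z^{-j}$ and $g_0$. The sum $\delta$ of their distances to the axis of $z$ does not depend on $j$. Their projections on the axis are at distance $|x+j\tau|$, for some constants $x$ and $\tau>0$. Thus $|z^jg_0|=\delta+|x+j\tau|$ when $x+j\tau\ne0$, and $|z^jg_0|\le\delta$ otherwise. No value is taken three times, a contradiction. ∎

Define $s_0=1$ and $s_{j+1}=\lfloor5s_j/4\rfloor+1$, and call the integer intervals $[s_j,s_{j+1})$ *ranges*. At most $\kappa=1+\log_{5/4}T$ ranges meet $[1,T]$.

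**Lemma 3.3.** *For any chains $(A_r)$ and $(B_r)$, at most $2\kappa$ elements $g$ of length $D$ satisfy $A_r=gB_r$ for some $r\le T$.*

**Proof.** Let $A_r=gB_r$, and let $s$ be the first element of the range of $r$. Both $A_s$ and $gB_s$ are obtained from $A_r$ by deleting $r-s\le s/4$ edges. Hence $|A_s\,\triangle\,gB_s|\le s/2$. By Lemma 3.2, each range accounts for at most two elements $g$. ∎

**Theorem 3.1.** *Every rendezvous algorithm for $\mathbb T$ has cost at least $2^{k/7-1}$ for some two labels in $\{1,2,3\}$ and some starting nodes at distance at most $D$.*

**Proof.** Two of the three labels are long. By (1) and Lemma 3.3, $k\le2\kappa$. Hence $T\ge(5/4)^{k/2-1}\ge2^{k/7-1}$. ∎

Agents that know $D$ may stop early. This helps only if there are few labels.

**Theorem 3.2.** *Suppose that an algorithm has cost at most $T$ in $\mathbb T$ for the labels $1,\dots,L$ and initial distance exactly $D$. It need not work at other distances. Then $T\ge(5/4)^{\min\{L-3,\ (k-7)/4\}}$.*

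**Proof.** We show that $L-2\le\kappa$ or $k\le4\kappa+3$. If two labels are long, then $k\le2\kappa$ as before. Otherwise, since at most one route is empty, at least $L-2$ labels have nonempty routes of length at most $T$. If $L-2>\kappa$, two of these routes have edge sets $A,B$ whose sizes lie in the same range.

Start these labels at 1 and at $g$, where $|g|=D$. They end at the same node for at most one $g$. For every other $g$, Lemma 2.2 applies. Cases (i) and (ii) each hold for at most $2\kappa$ elements, by Lemma 3.3 applied to the routes and to their reverses. Case (iii) implies $|A\,\triangle\,gB|\le|A|/4$, so it holds for at most two elements. Hence $k\le4\kappa+3$. ∎

### 3.2 Dependence on the labels

To serve a position $g$ for all pairs among many labels, a typical chain must contain many territories that meet few $\langle g\rangle$-orbits. For a label $a$ with chain $(A^a_r)$, define
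$$\Phi_g(a)=\sum_{r=1}^T\frac1{\nu_g(A^a_r)}.$$

**Lemma 3.4.** *If $g\in F$ and $1\le|g|\le D$, then $\sum_a2^{-\Phi_g(a)}\le1$, where $a$ runs over the long labels of length at most $\ell$.*

**Proof.** Fix a linear order on the finitely many $\langle g\rangle$-orbits met by these chains. Identify each orbit with $\mathbb Z$ so that $g$ adds 1. The *leading orbit* of a nonempty set $A$ is the first orbit $O$ that meets it. The *type* of $A$ is $(O,|A\cap O|)$, and its *sign* is the parity of $\max(A\cap O)$.

The sets $A$ and $gA$ have the same type and opposite signs. Within one chain, sets of the same type have the same intersection with $O$, and hence the same sign.

Let $t(a)$ be the number of types in the chain of $a$. Assign an independent fair bit to each type. Say that $a$ *survives* if the sign of every set in its chain equals the bit of its type. This has probability $2^{-t(a)}$. By (1), no two labels both survive. Therefore $\sum_a2^{-t(a)}\le1$.

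Now choose the order of the orbits uniformly at random. The set $A^a_r$ can have a new type only if its newest edge lies in its leading orbit, which has probability $1/\nu_g(A^a_r)$. Thus $\mathbb E\,t(a)\le\Phi_g(a)$. By convexity, $2^{-\Phi_g(a)}\le\mathbb E\,2^{-t(a)}$. Summing over $a$ proves the lemma. ∎

**Theorem 3.3.** *Let $D$ be even and $\ell\ge k^2$. Every rendezvous algorithm for $\mathbb T$ has cost at least $(\ell/4)^{k/2}$ for some labels of length at most $\ell$ and some starting nodes at distance at most $D$.*

**Proof.** The elements of length $D$ lie in $F$ and form $k/2$ pairs $\{g,g^{-1}\}$. Choose $g_1,\dots,g_{k/2}$, one from each pair. No two commute, because $|z^i|=|z^j|$ implies $i=\pm j$ for $z\in F\setminus\{1\}$.

There are at least $2^{\ell-1}$ long labels. Summing Lemma 3.4 over the $g_j$, we find a label $a$ with $\sum_j2^{-\Phi_{g_j}(a)}\le k2^{-\ell}$. Hence
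$$\Phi_{g_j}(a)\ge\ell-\log k\quad\text{for all }j.$$

Let $(A_r)$ be the chain of $a$, and put
$$I_j=\{r\le T:\nu_{g_j}(A_r)\le r/2\},\qquad \Pi_j=\prod_{r\in I_j}\frac r{r-1}.$$
The sets $I_j$ do not contain 1, and they are pairwise disjoint by Lemma 3.1. Consequently $\prod_j\Pi_j\le T$.

The indices outside $I_j$ contribute at most $\sum_{r\le T}2/r\le2+2\ln T$ to $\Phi_{g_j}(a)$. Consider a maximal interval $\{x+1,\dots,y\}$ of $I_j$. Throughout it, $\nu_{g_j}(A_r)\ge\nu_{g_j}(A_x)>x/2$, so it contributes at most $2(y/x-1)$. Taking the sum and product over these intervals, we have $1+\sum(y/x-1)\le\prod(y/x)=\Pi_j$. Therefore
$$\ell-\log k\le2\ln T+2\Pi_j\quad\text{for all }j.$$

Suppose that $T<(\ell/4)^{k/2}$. Then some $\Pi_j$ is less than $\ell/4$, and we obtain
$$\ell/2-k\ln(\ell/4)<\log k.$$
The left side increases with $\ell$ for $\ell\ge2k$. At $\ell=k^2$ it is at least $(1/2-1/e)k^2$, by the inequality $\ln x\le x/e$ with $x=k/2$. This exceeds $\log k$, since $k\ge6$. We have reached a contradiction. ∎

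Both bounds carry over to finite graphs.

**Corollary 3.1.** *Let $D<n$. Consider an algorithm that is correct in all $n$-node trees of maximum degree at most $\Delta$, and may know $n$. Its worst-case cost $T$ at distances at most $D$ either exceeds $n/(8\Delta)$ or obeys the bounds of Theorems 3.1 and 3.3, under their respective hypotheses.*

**Proof.** Clearly $T\ge D$. Suppose $T\le n/(8\Delta)$. Any subtree of $\mathbb T$ with at most $7T$ nodes extends to an admissible $n$-node tree in which its nodes keep their degrees and ports from $\mathbb T$: add the missing neighbors, and attach a path to one of them.

Such a subtree can contain the first $T+1$ steps of two routes that start at distance at most $D$. It can also contain two routes of length at most $T$ that start at distance $2T+1$. So (1) holds in $\mathbb T$, and at most one label is not long. The two proofs use nothing else about the algorithm. ∎

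For $\Delta=3$, $D=\lceil\log\log n\rceil+3$ and large $n$, the cost thus exceeds $n/24$ for the labels $1,2,3$. Synchronous agents solve the same instances in time polylogarithmic in $n$ [5].

## 4 The rendezvous algorithm

The algorithm is a sequence of *rounds*. Each round tests a family of possible paths between the starting nodes. If one of these paths is right, the agents are forced to read their labels in step. At a bit where the labels differ, they follow one trajectory in opposite directions and meet.

A local round multiplies the length of the route by a polynomial in $\ell$, so we can afford only $O(k)$ such rounds. A path is described by its ports at both ends of each edge, and there are about $k^2$ such descriptions. We therefore first group the paths into $O(k)$ families by a coloring that the agents compute locally.

### 4.1 Formulation of the algorithm

An agent whose label has binary representation $c_1\dots c_r$ uses the *code* $c_1c_1\dots c_rc_r01$, followed by infinitely many zeros. If the shorter of two distinct labels has length at most $\ell$, their codes differ within the first $2\ell+2$ bits.

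A *procedure* $E$ is a deterministic rule, independent of the label, that produces a closed trajectory $E(v)$ from any node $v$. Write $|E|$ for the maximum length of these trajectories. Between rounds each agent is at its starting node, and we maintain an *envelope*. This is a procedure $E$ such that, for every label and starting node $v$, the route so far is a subsequence of $E(v)$. The initial envelope is empty.

**Definition 4.1.** A *link system* with $c$ colors is a set of colored trajectories, called *links*, such that each node starts at most one link and ends at most one link of each color. It comes with a procedure Look which, executed at $v$, reveals the colors and port sequences of the links starting or ending at $v$. We write $\Lambda$ for a bound on the lengths of Look and of all links.

The *exit* $(j,+)$ at $v$ is the link of color $j$ starting at $v$. The exit $(j,-)$ is the reverse of the link of color $j$ ending at $v$. Either may be absent.

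Let $E'$ be the current envelope followed by Look. A *piece* is a link, a trajectory $E'(u)$, or the reverse of one of these. A round that reads $\lambda$ bits has $m=2c\lambda$ stages and uses procedures $X_1,\dots,X_m$, called *sweeps*.

**Definition 4.2.** The sweeps have *size* $M$ if each $X_i(v)$ has the form $Q\overline Q$, where $Q$ is a concatenation of at most $M/2$ pieces. They are *nested* in a graph if the following hold at every node $v$.

- **(N1)** For each exit $p$ from $v$ to a node $u$, both $p$ and $E'(u)$ are pieces of every $X_i(v)$.
- **(N2)** If $u$ can be reached from $v$ by at most two exits, and $i<m$, then every piece of $X_i(u)$ is a piece of $X_{i+1}(v)$.

Note that a sweep is its own reverse, and contains the reverse of each of its pieces.

Two consecutive stages are assigned to each pair consisting of a color $j$ and one of the first $\lambda$ positions of the code. If its bit at that position is 1, the agent *selects* the exit $(j,+)$ in the first stage and $(j,-)$ in the second. If the bit is 0, it selects them in the opposite order. Put $q=(2c+2)(M+2)$.

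> **Round**, for an agent with starting node $v$.
>
> Execute Look. Then, for $i=1,\dots,m$:
> 1. Follow $W_i=X_i(v)^q$.
> 2. If the selected exit $p$ exists and leads to $u$, follow $Z_i=X_i(v)\,p\,X_i(u)\,\overline p$. Otherwise $Z_i$ is empty.
> 3. Follow $Y_i$, the concatenation of $p\,X_i(u)\,\overline p$ over all exits $p$ at $v$, where $u$ is the far end of $p$.

We use two kinds of rounds.

**Local rounds.** The *weight* of a non-backtracking trajectory $(v_0,\dots,v_j)$ is $b_0\cdots b_{j-1}$, where $b_0=\max\{2,\deg v_0\}$ and $b_i=\max\{2,\deg v_i-1\}$ for $i>0$. For $K\ge2$, a *$K$-path* is a nonempty non-backtracking trajectory that has weight at most $K$ in both directions. A shortest path between the agents is a $K$-path whenever $K\ge k$.

Lemma 4.1 below partitions the $K$-paths into $O(K)$ link systems with one color each. A local round uses one of these systems. In its sweep $X_i(v)=Q\overline Q$, the trajectory $Q$ is as follows:

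1. Execute $E'(v)$.
2. Take the $+$ exit $2i$ times, or until it is absent, executing $E'$ at each node reached. Return along the same links.
3. Do the same with the $-$ exits.

These sweeps have size $O(\lambda)$. Viewed as arcs between their endpoints, the links form disjoint directed paths and cycles. The sweep $X_i(v)$ covers the part within $2i$ links of $v$. Hence the sweeps are nested in every graph.

**Global rounds.** By Reingold's theorem [21], for each $N$ one can construct a sequence $x_1,x_2,\dots$ of length polynomial in $N$ with the following property. Start at any node by port 0. After the $j$th traversal, having entered a node of degree $d$ by port $e$, leave by port $(e+x_j)\bmod d$. In every graph with at most $N$ nodes, this trajectory visits all nodes.

The links of the global round with parameter $N$ are the nonempty prefixes of these trajectories whose last entry port is less than $N$. The color of a link consists of its length and this port. The rule can be run backwards, so a link is determined by its color together with its first node, or with its last node. Look tries all colors in both directions. Thus $c$ and $\Lambda$ are polynomial in $N$.

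All sweeps of this round are equal. The trajectory $Q$ visits $v$ and the far end of each exit at $v$, returning to $v$ each time. At each of these nodes it executes $E'$ and traverses every exit there and back. The size is $O(c^2)$. If $n\le N$, any two nodes are joined by a link and every sweep contains all pieces of the graph, so the sweeps are nested.

> **Phase$(K,\lambda)$.** For each of the $O(K)$ systems of $K$-paths, execute a local round reading $\lambda$ bits. Then execute the global round with $N=\lambda^K$, reading $N$ bits.
>
> **Algorithm RV-near.** Execute the following phases until the meeting.
>
> - If a common bound $\ell$ is given: Phase$(2^i,2\ell+2)$ for $i=1,2,\dots$
> - Otherwise: Phase$(2^i,2^{2^j})$ for all $i\ge1$ and $j\ge0$, in increasing order of $2^{i+j}(j+1)^2$, with ties broken by $j$.

### 4.2 Proof of correctness and cost analysis

**Lemma 4.1.** *The $K$-paths can be partitioned into $O(K)$ one-color link systems with $\Lambda=2^{O(K)}$.*

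**Proof.** Consider the tree of non-backtracking trajectories from a node $v$. Add dummy leaves so that $(v_0,\dots,v_j)$ has exactly $b_j$ children, all of the same weight. Keep the nodes of weight at most $K$, where the root has weight 1. The reciprocal weights of the resulting leaves sum to 1, so there are at most $K$ leaves and fewer than $2K$ nodes. Hence fewer than $2K$ of the $K$-paths start at $v$, and an agent finds them all in $O(K)$ moves. Those ending at $v$ are their reverses.

Put $y=\lceil(2K)^{1/3}\rceil$. Suppose that each node starts at most $y^t$ paths of some class and ends at most $y^t$, where $t\ge1$. We split the class into $2y$ subclasses satisfying the same condition with $y^{t-1}$.

Each node sorts the paths of the class that it starts by their port sequences, and cuts the list into at most $y^{t-1}$ groups of size at most $y$. It separately does the same for the paths that it ends. Every path now belongs to two groups and has a pair of positions in $\{1,\dots,y\}^2$. Paths in a common group have different pairs.

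Process the $y^2$ pairs in order. Each path with the current pair takes the smallest number in $\{1,\dots,2y\}$ not yet used in either of its groups. At most $2y-2$ numbers are excluded, so this is possible. Each number occurs at most once per group, so the numbers define the required subclasses.

Start with the class of all $K$-paths and split three times, treating all current classes in parallel. This gives $(2y)^3=O(K)$ one-color link systems.

The computation has $3y^2$ steps and uses no node identities. In each step, a path consults only the paths that share an endpoint with it. An agent can therefore compute the classes of the paths at $v$ after exploring all concatenations of $O(y^2)$ $K$-paths from $v$. This defines Look, at cost $K^{O(y^2)}=2^{O(K)}$. ∎

**Lemma 4.2.** *Suppose that in some round the sweeps are nested, the starting nodes are joined by a link, and the codes differ within the $\lambda$ bits read. Then the agents meet by the time either finishes the round.*

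**Proof.** Let agents $a$ and $b$ start at $v$ and $w$, and suppose that they do not meet. We first prove, by induction on $i$:

> When either agent finishes its $W_i$, the other has reached the beginning of its own $W_i$.

By symmetry it suffices to consider the moment when $a$ finishes. For $i=1$, (N1) shows that $a$ has followed $E'(w)$. The entire route of $b$ before $W_1$ is a subsequence of $E'(w)$. Lemma 2.3(b), applied to single traversals, gives the claim.

Assume the claim for $i$. During its $Y_i$, agent $a$ follows $X_i(w)=Q\overline Q$. As long as $b$ is in its $W_i$, it moves along $Q$. By Lemma 2.3(a), $b$ has finished $W_i$ when $a$ finishes $Y_i$.

The next part $Z_iY_i$ of the route of $b$ has at most $2M+2+2c(M+2)\le q$ pieces. Each is a piece of some $X_i(u)$, where $u=w$ or $u$ is the far end of an exit at $w$. For the exits themselves this follows from (N1). Every such $u$ is within two exits of $v$, so by (N2) all these pieces occur in $X_{i+1}(v)$. Agent $a$ repeats this sweep $q$ times in $W_{i+1}$. Lemma 2.3(b) completes the induction.

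Now consider the color of the link joining the starting nodes, and a position where the codes differ. In one of the two corresponding stages, say stage $i$, agent $a$ selects an exit $p$ from $v$ to $w$ and agent $b$ selects $\overline p$. Put
$$P=X_i(v)\,p\,X_i(w).$$
Sweeps are their own reverses, so $Z_i$ begins with $P$ for $a$, and with $\overline P$ for $b$.

By symmetry, assume that $a$ finishes $W_i$ no later than $b$. At that moment $a$ is at the beginning of $P$. By the claim, $b$ is in its $W_i$, so it moves along the second half of the final part $X_i(w)$ of $P$. It finishes $W_i$ at the end of $P$, and then follows $\overline P$. Thus both agents move along $P$ until $a$ reaches its end or $b$ reaches its beginning. By then their order on $P$ is reversed, and Lemma 2.3(a) gives a meeting. ∎

**Lemma 4.3.** *After a round, whether or not its sweeps are nested, there is an envelope of length $O(c^2\lambda M^2)(|E|+\Lambda)$.*

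**Proof.** For every label, $Z_i$ is a subsequence of $X_i(v)Y_i$. We may therefore take $E'(v)$ followed by $W_iX_i(v)Y_iY_i$ for $i=1,\dots,m$. This procedure does not depend on the label. It has at most $1+m(qM+M+2q)=O(c^2\lambda M^2)$ pieces, each of length at most $|E|+\Lambda$. ∎

**Theorem 4.1.** *Let two agents start at distance at most $D$ in a graph with $n\le\infty$ nodes and degrees at most $\Delta$. Let the shorter label have length at most $\ell$. If $\ell$ is given, Algorithm RV-near has cost at most*
$$\min\{(2\ell)^{O(k)},\ (n\ell)^{O(1)}\}.$$
*If each agent knows only its own label, it has cost at most*
$$\min\{(2\ell)^{O(k(\log\log4\ell)^2)},\ (n\ell)^{O(1)}\}.$$
*All implied constants are absolute.*

**Proof.** By Lemma 4.2, the agents meet by the time either finishes Phase$(K,\lambda)$, provided that
$$\big(K\ge k\ \text{ and }\ \lambda\ge2\ell+2\big)\qquad\text{or}\qquad\lambda^K\ge\max\{n,2\ell+2\}.\tag{3}$$
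The cost is at most twice the length of the envelope after that phase.

By Lemmas 4.1 and 4.3, a local round replaces $|E|$ by at most $O(\lambda^3)(|E|+2^{O(K)})$, and a phase has $O(K)$ local rounds. The global round multiplies $|E|+1$ by at most $N^{O(1)}$. Since $\lambda\ge2$, the whole phase adds $O(K\log\lambda)$ to $\log(|E|+1)$.

If $\ell$ is given, these increments form a geometric series. The cost is then $\lambda^{O(K)}$, where $\lambda=2\ell+2$ and $K$ is the first value satisfying (3). For this value, $K<2k$ and $\lambda^K\le\max\{n^2,\lambda^2\}$. This proves the first bound.

Otherwise, the phases with $2^{i+j}(j+1)^2\le B$ add in total $O\big(\sum_jB/(j+1)^2\big)=O(B)$ to $\log(|E|+1)$. One of them satisfies the first alternative of (3) for some $B=O(k\log(2\ell)(\log\log4\ell)^2)$. One of them, with $j=0$, satisfies the second alternative for some $B=O(\log(n\ell))$. This proves the second bound. ∎

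## 5 Applications: expanders, groups and grids

We first show that expansion alone forces doubly exponential cost, even when the agents know exactly where they are. By Kesten's theorem [17], a finitely generated group is non-amenable exactly when its simple random walk operator has norm $\rho<1$ on the square-summable functions.

**Theorem 5.1.** *The worst-case cost $T$ for the labels $1,2,3$ and distances at most $D$ satisfies $\log T\ge\frac12\rho^{-D}-2$ in each of the following settings.*

*(a) The graph is a Cayley graph of a non-amenable group, and its random walk operator has norm $\rho$.*

*(b) The graph is $\Delta$-regular with $n\ge n_0(\Delta,\rho,D)$ nodes, and all nontrivial eigenvalues of its random walk matrix have absolute value at most $\rho<1$. Here each agent may know the graph and its own starting node.*

**Proof.** (a) Take two long labels. Let $A^i$ be the set of the first $2^{i+1}$ distinct nodes visited by the first label in its first $T$ steps from 1, or all of them if there are fewer. Define $B^i$ likewise for the second label.

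Prefixes with equal edge sets have equal node sets. If $1\le|g|\le D$, Lemma 2.1 therefore gives a common node set of some size $r\in[2,T+1]$. For $i=\lfloor\log r\rfloor$ we get $|A^i\cap gB^i|\ge2^i$. There are at most $1+\log T$ possible values of $i$.

Let $g$ be a product of $D$ independent uniform generators, and let $\mathcal P$ be the operator averaging over left multiplication by a generator. Then $\Pr[g=1]\le\rho^D$, and
$$\mathbb E\,|A^i\cap gB^i|=\langle1_{A^i},\mathcal P^D1_{B^i}\rangle\le\rho^D2^{i+1}.$$
Markov's inequality and a union bound give $1\le\rho^D(3+2\log T)$, which proves (a).

(b) Suppose that the bound fails. Then $T$ and $V=\Delta^{2T+1}$ are bounded independently of $n$. Every ball of radius $2T$ has at most $V$ nodes.

Let $S_a$ be the set of nodes from which label $a$ has a route of length at most $T$. For $a\ne b$, every node of $S_a$ is within distance $2T$ of every node of $S_b$. So if one of the three sets has more than $V$ nodes, the other two are empty. In any case there are two labels $a,b$ with $|S_a|,|S_b|\le V$.

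Define $A^i_u$ and $B^i_v$ as in (a), for these labels and starting nodes $u,v$. Put $U_x=\{u:x\in A^i_u\}$ and $U'_x=\{v:x\in B^i_v\}$. These sets have size at most $V$, and each of the sums $\sum_x|U_x|$ and $\sum_x|U'_x|$ is at most $n2^{i+1}$.

Choose $u$ uniformly, and let $v$ be the end of a $D$-step random walk from $u$. With $\mathcal P$ the random walk matrix, the eigenvalue bound and Cauchy–Schwarz give
$$\mathbb E\,|A^i_u\cap B^i_v|=\frac1n\sum_x\langle1_{U_x},\mathcal P^D1_{U'_x}\rangle\le\frac{\rho^D+V/n}n\sum_x\sqrt{|U_x||U'_x|}\le(\rho^D+V/n)\,2^{i+1}.$$
The probability that $u=v$, $u\in S_a$ or $v\in S_b$ is at most $\rho^D+(2V+1)/n$. Otherwise Lemma 2.1 applies. As in (a),
$$1\le\rho^D(3+2\log T)+O(1/n)<1-\rho^D+O(1/n),$$
which is false for large $n$. ∎

Slow growth, in contrast, allows polynomial cost. The next theorem extends the result of [7] from the square grid to all groups of polynomial growth.

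**Theorem 5.2.** *Fix a Cayley graph in which balls of radius $r$ have $O(r^d)$ nodes, where $d\ge1$. There is an algorithm for this graph, knowing neither $D$ nor $\ell$, with cost $O((2D\ell)^{Cd^2})$, where $C$ is an absolute constant.*

**Proof.** Execute one round reading $\lambda$ bits for each $\lambda=2^{2^j}$, $j=0,1,\dots$ Its colors are the elements $g$ with $1\le|g|\le\lambda$. The link of color $g$ from $x$ follows a fixed shortest word for $g$, and ends at $xg$. Look is empty. We have $c=O(\lambda^d)$ and $m=O(\lambda^{d+1})$.

In the sweep $X_i(v)=Q\overline Q$, the trajectory $Q$ traverses a spanning tree of the ball of radius $2i\lambda$ around $v$. At each node of the ball it executes $E'$ and traverses every exit there and back. The agent can compute this ball, since the group is virtually nilpotent [15] and so has a solvable word problem.

These sweeps are nested and have size $O(c(m\lambda)^d)$. By Lemma 4.3, the round adds $O(d^2\log\lambda)$, plus a constant depending on the graph, to $\log(|E|+1)$. By Lemma 4.2, the agents meet by the end of the first round with $\lambda\ge\max\{D,2\ell+2\}$. This $\lambda$ is at most $\max\{D,2\ell+2\}^2$. Summing over the rounds gives the bound. ∎

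Polynomial growth is also necessary for polynomial cost. The adversary can hold one agent at its starting node, so a long label must visit the whole ball of radius $D$ within $T$ steps. We finally show that the quadratic exponent in Theorem 5.2 cannot be avoided.

**Theorem 5.3.** *For fixed $d\ge2$, every rendezvous algorithm for the grid $\mathbb Z^d$ has cost $\Omega(D^{d(d+1)/2}/\log^dD)$ for the labels $1,2,3$ and distances at most $D$.*

**Proof.** Assume that $D$ is large and $T\le D^{d^2}$. Take two long labels. By (1), each of the $\Omega(D^d)$ vectors $g$ with $1\le|g|\le D$ has an index $r(g)\le T$ with $A_{r(g)}=g+B_{r(g)}$. Say that an interval *receives* $g$ if it contains $\ln r(g)$.

Divide $[0,d^2\ln D]$ into $\lfloor D/C_0\rfloor$ equal intervals, where $C_0$ is a large constant depending on $d$. Let $J_1$ be one that receives the most vectors. For $j<d$, divide $J_j$ into $D$ equal intervals, and let $J_{j+1}$ be one that receives the most. Then $J_j$ has length $\varepsilon_j=O(D^{-j}\log D)$ and, by the choice of $C_0$, receives more than $(2D+1)^{d-j}$ vectors.

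An affine subspace of dimension $d-j$ projects injectively onto some $d-j$ coordinates. It therefore contains at most $(2D+1)^{d-j}$ of our vectors. Choose $g_0$ received by $J_d$. For $j=d,d-1,\dots,1$, choose $g_j$ received by $J_j$ and outside the affine span of the vectors already chosen. The vectors $h_j=g_j-g_0$ are linearly independent.

Put $r=r(g_0)$, $r_j=r(g_j)$ and $A=A_r$. Both $A$ and $h_j+A=g_j+B_r$ differ from $A_{r_j}=g_j+B_{r_j}$ in exactly $|r-r_j|$ edges. Since $J_j$ receives both $g_0$ and $g_j$, inequality (2) gives
$$\nu_{h_j}(A)\le|r-r_j|=O(\varepsilon_jr).$$

The Loomis–Whitney inequality [18] says that a set of $r$ points in $\mathbb R^d$ satisfies $r^{d-1}\le\prod_jn_j$, where $n_j$ counts the lines in the $j$th direction of a basis that meet the set. Apply it to the midpoints of the edges of $A$ and the basis $h_1,\dots,h_d$. As $n_j\le\nu_{h_j}(A)$, we obtain $r^{d-1}=O(r^d\varepsilon_1\cdots\varepsilon_d)$. Hence $T\ge r=\Omega(D^{d(d+1)/2}/\log^dD)$. ∎

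## 6 Conclusion

The question of [10] has a negative answer even if the initial distance is replaced by the number of nodes within that distance. Asynchronous rendezvous can cost exponentially more than searching all these nodes, and Algorithm RV-near shows that this is the true order of the loss. Among Cayley graphs, cost polynomial in the distance and the label length is possible exactly in the case of polynomial growth.

Three gaps remain. For label lengths between a constant and $k^2$, our bounds on the logarithm of the cost differ by a factor $O(\log k)$. We do not know whether the factor $(\log\log4\ell)^2$ is needed when $\ell$ is unknown. Finally, our bounds are tight only up to a polynomial, so the exact exponents remain open, both for $n$-node graphs and for the square grid.
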